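\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{On the conformal deformations of\\ compact hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1917 Cartan described the Euclidean hypersurfaces of dimension $n\geq 5$ that are not locally determined by their conformal structure. We solve the corresponding global finiteness problem for compact real analytic hypersurfaces whose Weyl tensor vanishes nowhere. The underlying conformal manifold has only finitely many conformal immersions into $\R^{n+1}$, up to Moebius transformations. It has exactly one unless it is a sphere bundle over a surface of nonpositive Euler characteristic, and at most two if that characteristic is negative. On the other hand, we construct arbitrarily many compact embedded hypersurfaces in this class that are conformally equivalent and pairwise noncongruent.
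\end{abstract}

\section{Introduction}

Let $f\colon M^n\to\R^{n+1}$ be an immersion of a connected manifold. Another immersion $\tilde f\colon M^n\to\R^{n+1}$ is \emph{conformal} to $f$ if the two induced metrics are conformal, and \emph{congruent} to $f$ if it is the composition of $f$ with a Moebius transformation. We denote by
$$
c(f)\in\{1,2,\ldots,\infty\}
$$
the number of congruence classes of smooth immersions conformal to $f$. Thus $c(f)=1$ means that $f$ is \emph{conformally rigid}. Recall that, for $n\geq4$, the Weyl tensor of $f$ vanishes at a point if and only if some principal curvature has multiplicity at least $n-1$ there.

For $n\geq 5$, the local behavior of $c(f)$ has been understood since the work of Cartan \cite{Ca}; see \cite{DT1} and Chapter 17 of \cite{DT} for modern accounts. A hypersurface is rigid if all its principal curvatures have multiplicity less than $n-2$, a result extended to low codimension by do Carmo and Dajczer \cite{CD}. Among the hypersurfaces with a principal curvature of multiplicity $n-2$ one finds, locally,
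\begin{itemize}
\item[(i)] hypersurfaces built from surfaces in three-dimensional space forms, and conformally ruled hypersurfaces, whose deformations depend on arbitrary functions;
\item[(ii)] hypersurfaces with a one-parameter family of deformations;
\item[(iii)] hypersurfaces with exactly one deformation.
\end{itemize}

It is natural to ask what remains of this picture when $M^n$ is compact. In the isometric setting nothing does: by a theorem of Sacksteder \cite{Sa}, a compact Euclidean hypersurface of dimension $n\geq 3$ is rigid unless its totally geodesic points disconnect it. In the conformal setting, the compact hypersurfaces whose Weyl tensor vanishes identically were studied by do Carmo, Dajczer and Mercuri \cite{CDM} and by Pinkall \cite{Pi}, and recently, for $n=3$, by Lai and Zhu \cite{LZ}. For the hypersurfaces in the above list, however, we are not aware of any global result. In particular, it does not seem to have been known whether a compact hypersurface with nowhere vanishing Weyl tensor can fail to be rigid, or whether it can have infinitely many deformations.

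In this article we answer both questions in the real analytic category. The answer is closer to that of Bonnet's problem for compact surfaces, given by Lawson and Tribuzy \cite{LT} and by Bobenko, Hoffmann and Sageman-Furnas \cite{BHS}, than to Sacksteder's theorem.

\begin{theorem}\label{thm:finite}
Let $f\colon M^n\to\R^{n+1}$, $n\geq 5$, be a compact real analytic hypersurface whose Weyl tensor vanishes nowhere. Then $c(f)$ is finite.

Moreover, if $c(f)\geq2$, then $f$ has a principal curvature of constant multiplicity $n-2$, which is either the smallest or the largest one, and its leaves are the fibers of an $\Sf^{n-2}$-bundle $\pi\colon M^n\to L^2$ over a compact surface with $\chi(L)\leq0$. If $\chi(L)<0$, then $c(f)=2$.
\end{theorem}

In particular, such a hypersurface is rigid unless $\pi_1(M)$ is the fundamental group of a closed aspherical surface. When $\chi(L)=0$ there is no upper bound for $c(f)$, even for embeddings.

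\begin{theorem}\label{thm:examples}
For any $n\geq5$ and $m\geq 2$ there exist $m$ real analytic embeddings of $\Sf^1\times\Sf^1\times\Sf^{n-2}$ into $\R^{n+1}$ that induce the same conformal structure, have nowhere vanishing Weyl tensor, and are such that no two of their images differ by a Moebius transformation.
\end{theorem}

\begin{remarks}\label{rem}\emph{1) The assumption on the Weyl tensor cannot be dropped from Theorem \ref{thm:finite}. For instance, all convex hypersurfaces obtained by rotating a curve around a line are conformally equivalent to $\Sf^n$.\vspace{1ex}\\
2) Analyticity is used only to verify two conditions, and the proof gives the following for smooth $f$. The assertion on the bundle, including $\chi(L)\leq 0$, holds if
\begin{itemize}
\item[(a)] on no open subset does $f$ have a principal curvature of multiplicity $n-2$ that lies between the other two.
\end{itemize}
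The whole of Theorem \ref{thm:finite} holds if, in addition,
\begin{itemize}
\item[(b)] on no open subset is $f$ congruent to a rotation hypersurface over a surface in $\R^3$.
\end{itemize}
3) We do not know whether the case $\chi(L)<0$, $c(f)=2$ actually occurs.\vspace{1ex}\\
4) The description of deformations by Codazzi tensors on a surface in de Sitter space is that of the local theory \cite{Ca,DT1}, and equations \eqref{sbrana} below go back to Sbrana \cite{Sb}. We derive both in the global form that we need. Counting zeros of a quadratic differential is Hopf's method \cite{Ho}, and deducing finiteness from the analyticity of a holonomy is an idea used by Ramanathan \cite{Ra} for minimal surfaces. The main new step in the proof of Theorem \ref{thm:finite} is the obstruction in Proposition \ref{prop:finite}: near the ends of the local family of deformations, a certain curve of hyperspheres becomes uniformly time-like, which is impossible on a compact hypersurface.}
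\end{remarks}

\section{Preliminaries}

In this section we fix notation and collect some basic facts. We endow $M^n$ with the metric $\<\,,\,\>$ induced by $f$ and denote by $A$ the shape operator of $f$ with respect to a local unit normal vector field $N$. If $\tilde f$ induces the metric $\varphi^2\<\,,\,\>$, we write $\tilde A$ for its shape operator \emph{multiplied by} $\varphi$. For symmetric endomorphisms we set $(A\wedge B)(X,Y)=AX\wedge BY+BX\wedge AY$. By the Gauss equations and the conformal invariance of the Weyl tensor, $A\wedge A$ and $\tilde A\wedge\tilde A$ have the same Weyl part, that is,
\be\label{gauss}
(A+\tilde A)\wedge(A-\tilde A)=P\wedge I
\ee
for some symmetric $P$. By the Codazzi equations, any tensor of the form $G=\tilde A-A+\mu I$, where $\mu$ is a function, satisfies
\be\label{codazzi}
(\nabla_XG)Y-(\nabla_YG)X=\eta(X)Y-\eta(Y)X
\ee
for some one-form $\eta$. We use the following form of the fundamental theorem of conformal hypersurface theory (see Theorem 3.1 in \cite{Wa}).

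\begin{proposition}\label{prop:congr}
If $n\geq3$, $f$ has no umbilical points, and the traceless parts of $A$ and $\tilde A$ agree up to sign at every point, then $f$ and $\tilde f$ are congruent.
\end{proposition}

Let $\V^{n+2}$ be the future light cone of the Lorentz space $\Les^{n+3}$. We regard $\Sf^{n+1}$ as the set of its rays, and fix a standard isometric embedding $\Psi\colon\R^{n+1}\to\V^{n+2}$ (see Chapter 9 of \cite{DT}). Then $F=\Psi\circ f$ and $\tilde F=\varphi^{-1}\Psi\circ\tilde f$ are isometric immersions of $M^n$ into $\V^{n+2}$, and $f$ and $\tilde f$ are congruent if and only if $F$ and $\tilde F$ differ by a linear isometry of $\Les^{n+3}$. Conversely, any isometric immersion into $\V^{n+2}$ defines a conformal immersion into $\Sf^{n+1}$. Up to sign, the unit vector fields orthogonal to $F$ and $F_*TM$ are the fields $\sigma=\Psi_*N+\mu F$, and they satisfy
\be\label{sigma}
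\sigma_*X=-F_*(A-\mu I)X \mod F.
\ee
The same formula holds for $\tilde F$ and $\tilde A$. If $\mu$ is a principal curvature of constant multiplicity $k\geq2$, then its eigenbundle is integrable, $\sigma$ is constant along the leaves, and $f$ maps each leaf onto an open subset of a round $k$-sphere or $k$-plane (see Chapter 2 of \cite{CR}).

Finally, we need a consequence of the similarity principle, according to which a solution of $|w_{\bar z}|\leq C|w|$ is locally the product of a holomorphic function and a continuous function without zeros (see Chapter III of \cite{Ve}).

\begin{lemma}\label{le:similarity}
Let $\Theta$ be a traceless symmetric bilinear form on a connected Riemannian surface. Assume that, for some connection $\nabla$ and locally for some constant $C$,
$$
|(\nabla_X\Theta)(Y,Z)-(\nabla_Y\Theta)(X,Z)|\leq C|\Theta||X||Y||Z|.
$$
Then either $\Theta$ vanishes identically or its zeros are isolated. In the latter case, in an isothermal coordinate centered at a zero, $\Theta=\operatorname{Re}(w\,dz^2)$ with $w=z^r(w_0+o(1))$, where $w_0\neq0$ and $r\geq1$ is an integer.
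\end{lemma}

Indeed, in an isothermal coordinate the hypothesis reads $|w_{\bar z}|\leq C'|w|$.

\section{Proof of Theorem \ref{thm:finite}}

Throughout this section $M^n$ is compact, $n\geq5$, and the Weyl tensor of $f$ vanishes nowhere. We first construct the bundle, then transfer the problem to its base, and finally count the deformations.

\subsection{The sphere bundle}

The pointwise statement below is due to Cartan. We include a short proof for the convenience of the reader.

\begin{lemma}\label{le:algebra}
Let $\tilde f$ be conformal to $f$. If the traceless parts of $A$ and $\tilde A$ do not agree up to sign at a point, then $A$ has an eigenvalue of multiplicity $n-2$ there. Whenever $A$ has such an eigenvalue $\lambda$, with eigenspace $\Delta$, there is $\tilde\lambda$ such that $B=A-\lambda I$ and $\tilde B=\tilde A-\tilde\lambda I$ satisfy
\be\label{dets}
\ker B=\ker\tilde B=\Delta\quad\mbox{and}\quad\det B|_{\Delta^\perp}=\det\tilde B|_{\Delta^\perp}.
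\ee
\end{lemma}

\begin{proof}
Set $E=A+\tilde A$ and $G=A-\tilde A$. We claim that, if neither is a multiple of $I$, then they have a common subspace of dimension $n-2$ on which both are multiples of $I$. In an orthonormal basis with $Ee_i=\epsilon_ie_i$, Eq.~\eqref{gauss} gives
$$
\epsilon_iG_{jk}=P_{jk}\quad\mbox{and}\quad \epsilon_iG_{jj}+\epsilon_jG_{ii}=P_{ii}+P_{jj}
$$
for distinct $i,j,k$. Hence $G_{jk}\neq0$ implies that all $\epsilon_i$ with $i\neq j,k$ coincide.

Suppose first that $G$ is not diagonal, say $G_{12}\neq0$. After adding a multiple of $I$ to $E$ and changing $P$ accordingly, we may assume that $\epsilon_i=0$ for $i\geq3$ and that $\epsilon_1\neq0$. Then $G_{jk}=0$ for distinct $j,k\geq2$. Let $J$ be the set of indices with $\epsilon_j=0$. Since $J$ has at least three elements, $P_{jj}=0$ for $j\in J$, and hence $G_{jj}=P_{11}/\epsilon_1$ for $j\in J$. If $\epsilon_2\neq0$, then also $G_{1k}=0$ for $k\geq3$, and $\{e_1,e_2\}^\perp$ is the required subspace. If $\epsilon_2=0$, it is $\{e_1,Ge_1\}^\perp$.

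Suppose now that $G$ is diagonal. Consider the points $z_i=(\epsilon_i,G_{ii})$ in the plane with the inner product $(x,y)\cdot(x',y')=xy'+x'y$. Then $z_i-z_k$ is orthogonal to $z_j-z_l$ for distinct $i,j,k,l$. If the points lie on a line, this line is not null, for neither $E$ nor $G$ is a multiple of $I$. So, given $z_i\neq z_k$, the other $n-2$ points coincide. If instead $z_1,z_2,z_3$ are not collinear, then $z_4=\cdots=z_n$. The vectors $z_i-z_4=z_i-z_5$, $1\leq i\leq3$, are then mutually orthogonal and span the plane, so one of them vanishes. This proves the claim.

Since the Weyl tensor is nonzero, no eigenvalue of $A$ or $\tilde A$ has multiplicity greater than $n-2$. This gives all the assertions except the equality of the determinants. That equality holds because the Weyl part of $B\wedge B$ is $\det B|_{\Delta^\perp}$ times a nonzero tensor that depends only on $\Delta$.
\end{proof}

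We call a point where $f$ has a principal curvature $\lambda$ of multiplicity $n-2$ \emph{definite} or \emph{indefinite} according to whether $\det B|_{\Delta^\perp}$ is positive or negative. Condition (a) of Remarks \ref{rem} says that the set of indefinite points has empty interior.

\begin{lemma}\label{le:bundle}
If $f$ has a principal curvature of multiplicity $n-2$ at every point, then the leaves of $\Delta$ are the fibers of an $\Sf^{n-2}$-bundle $\pi\colon M^n\to L^2$ over a compact surface, and all points are definite. Consequently, condition (a) holds whenever $f$ is real analytic.
\end{lemma}

\begin{proof}
The leaves are complete and have bounded image, so each of them covers a round sphere of dimension $n-2\geq3$. They are therefore spheres, and they are the fibers of a bundle by Reeb's stability theorem. As the fibers are $2$-connected, $H_2(M;\Z_2)=H_2(L;\Z_2)\neq0$.

If one point is indefinite, then all are, by connectedness. We now argue as Moore \cite{Mo} did for conformally flat submanifolds. At a critical point of a Morse height function the Hessian is $\pm A$, and at least $n-1$ of its eigenvalues have the same sign. So the index is $0$, $1$, $n-1$ or $n$, and $H_2(M;\Z_2)=0$, a contradiction.

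Finally, the existence of $\lambda$ with $\operatorname{rank}(A-\lambda I)\leq2$ is an algebraic condition on $A$. If $f$ is analytic and satisfies it on an open subset, then it satisfies it everywhere, and there are no indefinite points.
\end{proof}

\begin{proposition}\label{prop:bundle}
If $f$ satisfies (a) and $c(f)\geq2$, then $f$ has a principal curvature of multiplicity $n-2$ at every point.
\end{proposition}

\begin{proof}
Let $\tilde f$ be conformal but not congruent to $f$, and let $\Omega$ be the open subset where the traceless parts of $A$ and $\tilde A$ do not agree up to sign. It is nonempty by Proposition \ref{prop:congr}. By Lemma \ref{le:algebra}, $f$ has a principal curvature of multiplicity $n-2$ on $\bar\Omega$. So it suffices to prove that $\Omega$ is dense.

Otherwise there is a point $x_0$ in the closures of both $\Omega$ and $M\setminus\bar\Omega$. It does not belong to $\Omega$. It is definite by (a), since all nearby points of $\Omega$ are of the same kind as $x_0$. Choose the normals so that $B=\tilde B\geq0$ at $x_0$. Near $x_0$, let $\lambda$ be the mean of the $n-2$ eigenvalues of $A$ close to $\lambda(x_0)$, let $\Delta$ be the sum of their eigenspaces, and set $B=A-\lambda I$. Define $\tilde B$ in the same way. All these objects are smooth, and $G=\tilde B-B$ vanishes precisely outside $\Omega$. On $\Omega$ we have \eqref{dets}. Thus, at every point near $x_0$,
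\be\label{Gprops}
G|_\Delta=0\quad\mbox{and}\quad\trace(S^{-1}G|_{\Delta^\perp})=0,
\ee
where $S=(B+\tilde B)|_{\Delta^\perp}$ is positive definite.

Take a unit section $T$ of $\Delta$ and $X\perp T$. The $T$-component of \eqref{codazzi} for $Y=T$ is $\eta(X)=\<GX,\nabla_TT\>$. Since any $X$ is orthogonal to some such $T$, both sides of \eqref{codazzi} are $O(|G|)$. Using $(\nabla_XG)T=-G\nabla_XT$, we also get $\nabla_TG=O(|G|)$. Hence the zero set of $G$ is invariant under the flows of sections of $\Delta$.

Let $\Sigma$ be a small two-dimensional disc through $x_0$ transversal to $\Delta$. By composing $n-2$ such flows, any point near $x_0$ can be moved into $\Sigma$, and this defines a submersion onto a neighborhood of $x_0$ in $\Sigma$. Therefore $G$ vanishes on a nonempty open subset of $\Sigma$. Endow $\Sigma$ with the metric $\<SX^h,Y^h\>$, where $X^h$ is the $\Delta^\perp$-component of $X$. By \eqref{Gprops}, the restriction $\Theta$ of $\<G\,\cdot,\cdot\>$ to $T\Sigma$ is traceless and its norm is comparable to $|G|$. Lemma \ref{le:similarity} applies and shows that $G=0$ on $\Sigma$, hence near $x_0$. This contradicts $x_0\in\bar\Omega$.
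\end{proof}

\subsection{Deformations and flat connections}

From now on $f$ satisfies (a) and $c(f)\geq2$. By Lemma \ref{le:bundle} and Proposition~\ref{prop:bundle} we have the bundle $\pi\colon M^n\to L^2$, and we can choose $N$ globally so that $B=A-\lambda I\geq0$. By \eqref{sigma}, the map $\sigma=\Psi_*N+\lambda F$ is of the form $s\circ\pi$, where
$$
s\colon L^2\to\Sf_1^{n+2}=\{x\in\Les^{n+3}:\<x,x\>=1\}
$$
is a space-like immersion. We give $L^2$ the induced metric and identify $TL$ with $s_*TL$. Let $\Nc$ be the normal bundle of $s$ in $\Sf_1^{n+2}$, which is Lorentzian of rank $n$. Denote by $\a$ the second fundamental form of $s$ and by $A_\nu$ its shape operators.

For $y\in L^2$, the map $F$ sends the fiber $\pi^{-1}(y)$ into the future light cone of $\Nc_y$. The induced map into the sphere of null rays of $\Nc_y$ is a local diffeomorphism, and hence a diffeomorphism. Moreover,
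$$
\<\a(\pi_*X,\pi_*Y),F\>=-\<\sigma_*X,F_*Y\>=\<BX,Y\>.
$$
Thus $A_\nu$ is positive definite for every future-pointing null $\nu\in\Nc$. It follows that
\be\label{timelike}
\a(Y,Y)\ \mbox{is time-like for every nonzero}\ Y\in TL.
\ee
It also follows that, if $\zeta$ is a future-pointing time-like section of $\Nc$, then $h=\<\a(\cdot,\cdot),\zeta\>$ is a Riemannian metric on $L^2$.

Let $\Ec=\R\mathbf{s}\oplus TL\oplus\Nc$, where $\mathbf{s}$ is the unit section given by $s$. Any endomorphism $D$ of $TL$ defines a metric connection on $\Ec$ by
\begin{align*}
\nabla^D_Y\mathbf{s}&=DY,\\
\nabla^D_YZ&=\nabla_YZ+\a(Y,Z)-\<DY,Z\>\mathbf{s},\\
\nabla^D_Y\nu&=-A_\nu Y+\nabla_Y^\perp\nu .
\end{align*}
For $D=I$ this is the ordinary derivative in $\Les^{n+3}$. We say that $D$ is \emph{admissible} if it has positive eigenvalues, $\det D=1$, and
\be\label{admissible}
\a(DY,Z)=\a(Y,DZ),\qquad(\nabla_YD)Z=(\nabla_ZD)Y
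\ee
for all $Y,Z$. In particular, an admissible tensor is self-adjoint with respect to $h$.

\begin{proposition}\label{prop:connection}
Each immersion $\tilde f$ conformal to $f$ determines an admissible tensor $D$ such that $\nabla^D$ has trivial holonomy, with $D=I$ for $\tilde f=f$. Two immersions that determine the same tensor are congruent.
\end{proposition}

\begin{proof}
By \eqref{dets}, $\tilde f$ has the same leaves as $f$, and we can choose its normal so that $\tilde B\geq0$. Let $\tilde s$ and $\tilde\Nc$ be the corresponding surface and normal bundle. We construct a bundle isometry $\Phi\colon\Ec\to L^2\times\Les^{n+3}$, beginning with $\Phi\mathbf{s}=\tilde s$.

The maps $F$ and $\tilde F$ identify $\pi^{-1}(y)$ conformally with the spheres of null rays of $\Nc_y$ and $\tilde\Nc_y$. By Liouville's theorem, and because both maps are isometric, there is a unique linear isometry $\Phi\colon\Nc_y\to\tilde\Nc_y$ with $\Phi F=\tilde F$ on $\pi^{-1}(y)$.

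If $X\in\Delta^\perp$, then $F_*X$ is orthogonal to $\sigma$, and its $\Nc$-component is orthogonal to $F$ and to $F_*\Delta$. Hence
\be\label{iota}
F_*X=\iota X+a(X)F
\ee
for a function $a(X)$ and a linear isometry $\iota\colon\Delta^\perp\to TL$. Differentiating in the direction of $T\in\Delta$, we get $\<\nabla_TX,X'\>=\<T(\iota X),\iota X'\>$ for sections $X,X'$ of $\Delta^\perp$. So, along a fiber, $\iota$ takes the induced connection of $\Delta^\perp$ to the trivial one. The same is true of the map $\tilde\iota$ associated with $\tilde F$. Therefore $\tilde\iota\circ\iota^{-1}$ is constant along the fibers, and we take it as the definition of $\Phi$ on $TL$.

Let $\tilde\nabla$ be the pull-back by $\Phi$ of the trivial connection, and define $D$ by $\tilde\nabla_Y\mathbf{s}=DY$. By \eqref{iota} and its analogue for $\tilde F$, the skew-symmetric endomorphism $\tilde\nabla_Y-\nabla^I_Y$ maps each null vector of $\Nc_y$ to a multiple of itself. Hence it is a multiple of the identity on $\Nc_y$, and so it vanishes there. It follows that $\tilde\nabla$ agrees with $\nabla^D$, except possibly for a term $\omega(Y)JZ$ in $\tilde\nabla_YZ$, where $\omega$ is a local one-form and $J$ is a rotation of angle $\pi/2$.

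Both $\tilde\nabla$ and $\nabla^I$ are flat. Comparing the $TL$-components of their curvatures applied to $\nu\in\Nc$ gives $\omega(Y)JA_\nu Z=\omega(Z)JA_\nu Y$. Since $A_\nu$ is invertible for null $\nu$, we get $\omega=0$, that is, $\tilde\nabla=\nabla^D$. The curvature applied to $\mathbf{s}$ now gives \eqref{admissible}. Comparing the $TL$-components of the curvatures applied to vectors of $TL$ gives $DY\wedge DZ=Y\wedge Z$, so $\det D=1$. Finally, for $Y=\pi_*X\neq0$,
$$
\<A_FY,DY\>=-\<\tilde F_*X,\tilde\sigma_*X\>=\<\tilde BX,X\>>0,
$$
so the eigenvalues of $D$ are positive.

If $\tilde f_1$ and $\tilde f_2$ determine the same $D$, then $\Phi_2\circ\Phi_1^{-1}$ is a constant isometry of $\Les^{n+3}$, and it maps $\tilde F_1$ to $\tilde F_2$.
\end{proof}

\begin{lemma}\label{le:zeros}
Two distinct admissible tensors $D$ and $D'$ agree at only finitely many points. Moreover, $\chi(L)\leq0$, with equality if and only if they agree nowhere.
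\end{lemma}

\begin{proof}
Consider the metric $\hat h=h((D+D')\,\cdot,\cdot)$ and the symmetric form $\Theta=h((D-D')\,\cdot,\cdot)$. Since $\det D=\det D'$, we have
$$
\trace\big((D+D')^{-1}(D-D')\big)=0,
$$
that is, $\Theta$ is traceless with respect to $\hat h$. By the second equation in \eqref{admissible}, Lemma \ref{le:similarity} applies. At a zero of order $r$ the principal line fields of $\Theta$ have index $-r/2$, and the sum of these indices is $\chi(L)$.
\end{proof}

\begin{lemma}\label{le:commute}
If $f$ is real analytic or satisfies (b), then any two admissible tensors commute.
\end{lemma}

\begin{proof}
Write $\<\a(\cdot,\cdot),\nu\>=h(K_\nu\,\cdot,\cdot)$. By the first equation in \eqref{admissible}, each admissible tensor commutes with all $K_\nu$. At a point where some $K_\nu$ is not a multiple of $I$, admissible tensors therefore commute with each other. It remains to see that such points are dense.

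Otherwise, on a connected open subset, $\a$ takes values in the line spanned by a unit time-like field $\xi$. Since $A_\xi$ is definite, the Codazzi equation gives $\nabla^\perp\xi=0$. So $s$ maps this subset into the constant subspace $\Les^4$ spanned by $s$, $s_*TL$ and $\xi$. The corresponding part of the hypersurface is invariant under the orthogonal group of $(\Les^4)^\perp$, which contradicts (b). If $f$ is analytic, then so is $\sigma$, and all of $s(L)$ lies in $\Sf_1^3\subset\Les^4$. The projection $\Sf^3_1\to\Sf^2$, $(x_0,x)\mapsto x/|x|$, has time-like fibers, so it restricts to a covering $L^2\to\Sf^2$. This contradicts $\chi(L)\leq0$.
\end{proof}

\subsection{Counting the deformations}

In this subsection we assume that $f$ is real analytic or satisfies (b), and that $c(f)\geq3$. Then there are three distinct admissible tensors $I$, $D'$, $D''$. Let $L_0$ be the complement of the finite set where two of them agree. On $L_0$, the tensor $D'$ has eigenvalues $\tau'>1$ and $1/\tau'$, with eigenbundles $E_1$ and $E_2$, respectively. By Lemma \ref{le:commute}, any admissible $D$ acts on $E_1$ by a positive function $\tau$ and on $E_2$ by $1/\tau$.

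Take local coordinates with $\partial_u\in E_1$ and $\partial_v\in E_2$, and write
$$
\nabla_{\partial_u}\partial_v=\nabla_{\partial_v}\partial_u=\Gamma^1\partial_u+\Gamma^2\partial_v.
$$
The Codazzi equation for $D$ becomes
\be\label{sbrana}
(1-\tau^2)_v=-2\Gamma^1(1-\tau^2),\qquad(1-\tau^{-2})_u=-2\Gamma^2(1-\tau^{-2}).
\ee

\begin{lemma}\label{le:UV}
There are smooth functions $0<U<V$ on $L_0$, with $U$ constant along $E_2$ and $V$ constant along $E_1$, such that $\tau'^2=V/U$. Moreover, any admissible $D\neq I$ satisfies
\be\label{tauk}
\tau^2=\frac{V+k}{U+k}
\ee
for some constant $k\in\R$.
\end{lemma}

\begin{proof}
Let $\tau''$ be the function associated with $D''$, and set
$$
U=\left|\frac{1-\tau''^2}{\tau''^2-\tau'^2}\right|,\qquad V=\left|\frac{1-\tau''^{-2}}{\tau''^{-2}-\tau'^{-2}}\right|.
$$
These are quotients of nowhere vanishing solutions of the first and of the second linear equation in \eqref{sbrana}, respectively. So $U_v=0=V_u$, and a direct computation gives $V/U=\tau'^2$.

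Given $D\neq I$, Eq. \eqref{tauk} defines a function $k$ on the complement in $L_0$ of the finite set where $\tau=1$. We have
$$
\frac{1-\tau'^2}{1-\tau^2}=1+\frac{k}{U}\qquad\mbox{and}\qquad\frac{1-\tau'^{-2}}{1-\tau^{-2}}=1+\frac{k}{V}.
$$
By \eqref{sbrana}, the first expression does not depend on $v$ and the second does not depend on $u$. Hence $k$ is constant. The identity $\tau^2(U+k)=V+k$ extends to $L_0$ by continuity, and $U+k$ has no zeros because $U\neq V$.
\end{proof}

\begin{proposition}\label{prop:torus}
If $c(f)\geq3$, then $\chi(L)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:UV}, the function $\phi=\log\tau'^2=\log V-\log U$ has the following property: the alternating sum of its values at the vertices of any quadrilateral in $L_0$ whose sides are alternately tangent to $E_1$ and $E_2$ is zero.

Suppose that $\chi(L)<0$. Then $D'=I$ at some point, by Lemma \ref{le:zeros}. Let $\hat h$ and $\Theta$ be as in the proof of that lemma for the pair $D',I$. Choose an isothermal coordinate at this point with $\Theta=\operatorname{Re}(w\,dz^2)$ and $w=z^r(1+o(1))$. The eigenvalues of $\Theta$ with respect to $\hat h$ are $\pm(\tau'-1)/(\tau'+1)$, with eigenbundles $E_1$ and $E_2$. Hence these are the directions on which $w\,dz^2$ is real, and $\phi=(C+o(1))|z|^r$ for some $C>0$.

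Now replace $z$ by $\epsilon z$ and let $\epsilon\to0$. On a small disc not containing the origin, use the coordinate $a+ib=z^{(r+2)/2}$. The rescaled line fields converge uniformly to the coordinate directions, so any small coordinate rectangle is a limit of quadrilaterals of the above kind. Also, $\epsilon^{-r}\phi(\epsilon z)$ converges uniformly to $C(a^2+b^2)^{r/(r+2)}$. The alternating sums of this function over such rectangles must then vanish, and hence so must its derivative $\partial_a\partial_b$. This is false, for $0<r/(r+2)<1$.
\end{proof}

\begin{proposition}\label{prop:finite}
The number $c(f)$ is finite.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:torus} and Lemma \ref{le:zeros} we have $L_0=L^2$. The right-hand side of \eqref{tauk} is finite and positive on $L^2$ only if $k>-\min U$ or $k<-\max V$. Together with $k=\infty$, these values form an open interval $\mathcal I$ of the projective line. For $k\in\mathcal I$, let $D_k$ be the tensor with eigenvalue $\tau_k$, given by \eqref{tauk}, on $E_1$, and eigenvalue $1/\tau_k$ on $E_2$. Thus $D_\infty=I$. By Proposition \ref{prop:connection} and Lemma \ref{le:UV}, it suffices to prove that
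$$
\mathcal K=\{k\in\mathcal I:\nabla^{D_k}\ \mbox{has trivial holonomy}\}
$$
is finite. Parallel transport along a fixed loop depends analytically on $k\in\mathcal I$. So either $\mathcal K=\mathcal I$, or $\mathcal K$ has no accumulation point in $\mathcal I$. The proof will be complete once we show that $\mathcal K$ contains no point near either end of $\mathcal I$.

Consider first the end $k\downarrow-\min U$. The set $\Lambda$ where $U$ attains its minimum is a union of leaves of $E_2$. Let $\beta\colon\R\to\Lambda$ be a unit speed curve tangent to $E_2$. On $\Lambda$ we have $(1-\tau'^{-2})_u=-U_u/V=0$, so $\Gamma^2=0$ by \eqref{sbrana}. This means that $E_1$ is parallel along $\beta$. Hence so is a unit vector field $e$ along $\beta$ orthogonal to $E_1$, and
\be\label{eprime}
\nabla^{D_k}_{\beta'}e=\a(\beta',e)-\tau_k^{-1}\<\beta',e\>\mathbf{s}.
\ee
By \eqref{admissible} for $D'$ we have $\a(E_1,E_2)=0$. Writing $e=e_1+b\beta'$ with $e_1\in E_1$, we see that $1=b\<\beta',e\>$. Hence $|b|\geq1$ and $\a(\beta',e)=b\,\a(\beta',\beta')$. By \eqref{timelike} and compactness, there is $C>0$ such that
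$$
\<\a(\beta',e),\a(\beta',e)\>\leq-2C^2.
$$
On the other hand, $\tau_k^{-2}=(U+k)/(V+k)$ tends to zero uniformly on $\Lambda$. So, for $k$ close to $-\min U$, the vector \eqref{eprime} has square norm at most $-C^2$ along all of $\beta$.

If such a $k$ belonged to $\mathcal K$, a parallel isometric trivialization of $\Ec$ would turn $e$ into a curve $\R\to\Les^{n+3}$ whose time coordinate has derivative of absolute value at least $C$. But this curve is bounded, since it lies in the image of the unit tangent bundle of $L^2$. This is a contradiction.

At the end $k\uparrow-\max V$ we argue in the same way, with a curve tangent to $E_1$ in the set where $V$ is maximal. There $\Gamma^1=0$, the line field $E_2$ is parallel along the curve, and $\tau_k\to0$ uniformly.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:finite}:} Assume that $c(f)\geq2$. Condition (a) holds by Lemma~\ref{le:bundle}. Proposition \ref{prop:bundle} and Lemma \ref{le:bundle} give the principal curvature and the bundle, and Proposition \ref{prop:connection} and Lemma \ref{le:zeros} give $\chi(L)\leq0$. If $c(f)\geq3$, then $\chi(L)=0$ and $c(f)$ is finite by Propositions \ref{prop:torus} and \ref{prop:finite}.\qed

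\section{Proof of Theorem \ref{thm:examples}}

The examples are tubes around products of two closed curves. We first produce curvature functions that close up in several space forms at the same time.

\subsection{Closed curves with the same curvatures}

For $\delta\neq0$, let $\Q^d_\delta$ be the space form given by $\<x,x\>=1/\delta$ in $\R^{d+1}$ if $\delta>0$, or by the future sheet of this quadric in $\Les^{d+1}$ if $\delta<0$. A map $\kappa\colon\R\to\R^{d-1}$ determines a unit speed curve $\gamma$ in $\Q^d_\delta$, with a parallel normal frame, by
\be\label{frenet}
\gamma'=T,\qquad T'=-\delta\gamma+\sum_i\kappa_iN_i,\qquad N_i'=-\kappa_iT .
\ee
We say that an $\ell$-periodic $\kappa$ \emph{closes} in $\Q_\delta^d$ if $\gamma$ and its frame are $\ell$-periodic and $\gamma$ embeds $\R/\ell\Z$. The proof of the next lemma uses standard arguments of control theory on Lie groups \cite{JS}, in the simultaneous form of \cite{LK}.

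\begin{lemma}\label{le:curves}
Let $d\geq3$ and let $\delta_1,\ldots,\delta_p$ be distinct nonzero numbers. There exist $\ell>0$ and a real analytic $\ell$-periodic $\kappa$ that closes in every $\Q^d_{\delta_j}$. Moreover, if the numbers $\delta_j'$ are close enough to the $\delta_j$, there is a real analytic $\ell$-periodic $\kappa'$ that closes in every $\Q^d_{\delta'_j}$, and $\kappa'\to\kappa$ smoothly as $\delta_j'\to\delta_j$.
\end{lemma}

\begin{proof}
The frame $(\sqrt{|\delta_j|}\gamma,T,N_1,\ldots,N_{d-1})$ takes values in $SO(d+1)$ or $SO^+(d,1)$. Let $\mathbf{G}$ be the product of these $p$ groups and $\mathfrak g$ its Lie algebra. The $p$ systems \eqref{frenet} combine into
$$
g'=g\Big(X_0+\sum_i\kappa_iX_i\Big),\qquad g(0)=1 .
$$
Here $X_i$, $i\geq1$, generates the rotations of the plane of $T$ and $N_i$ in all factors, and $X_0$ generates the translations along $T$.

The $X_i$ with $i\geq1$ generate a diagonal copy of $\mathfrak{so}(d)$. Their brackets with $X_0$ give the simultaneous translations in all directions. In the $j$-th factor, the bracket of two orthogonal translations is $\delta_j$ times a rotation, up to a sign independent of $j$. Iterating, we obtain all rotations and translations with the $j$-th component multiplied by $\delta_j^r$, for any $r\geq0$. Since the $\delta_j$ are distinct, $X_0,\ldots,X_{d-1}$ generate $\mathfrak g$.

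Let $\mathcal S$ be the semigroup of endpoints $g(\ell)$, for arbitrary $\ell>0$ and smooth $\kappa$ with compact support in $(0,\ell)$. Its closure contains $\exp tX_0$ for $t\geq0$. Taking tall narrow bumps, we see that it also contains $\exp tX_i$ for all $t\in\R$ and $i\geq1$. Since $\exp\pi X_1$ conjugates $X_0$ to $-X_0$, the closure contains all these one-parameter subgroups. Hence $\mathcal S$ is dense in $\mathbf G$.

Under a variation $\dot\kappa$, the endpoint varies by
$$
\dot g(\ell)g(\ell)^{-1}=\int_0^\ell\sum_i\dot\kappa_i(t)\Ad(g(t))X_i\,dt .
$$
Call $\kappa$ \emph{regular} on an interval if the vectors $\Ad(g(t))X_i$, for $t$ in that interval and $i\geq1$, span $\mathfrak g$. In that case, variations supported in the interior of the interval make the endpoint map a submersion. The span of $\Ad(\mathbf G)X_1$ is an ideal, and $X_1$ has a nonzero component in each simple ideal of $\mathfrak g$, so this span is $\mathfrak g$. By the density of $\mathcal S$, we can make $g(t)$ pass close to any finitely many prescribed elements. So regular controls exist, and their endpoints fill an open set $O$. Following a suitable one by a control with endpoint in $O^{-1}$, we obtain a regular $\kappa$ with $g(\ell)=1$. We extend it periodically.

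Choose a finite dimensional space $\mathcal P$ of $\ell$-periodic trigonometric polynomials such that the endpoint map is a submersion at $\kappa$ along $\mathcal P$. Approximate $\kappa$ by a trigonometric polynomial, and correct the endpoint by a small element of $\mathcal P$. We may thus assume that $\kappa$ is analytic and regular, with $g(\ell)=1$. By analyticity, it is then regular on every interval.

It remains to remove double points. As the curvatures are bounded, there is $\eta>0$ such that, for all controls near $\kappa$, none of the curves has a double point $\gamma(t_1)=\gamma(t_2)$ with $0<t_2-t_1\leq\eta$. For $\eta\leq t_2-t_1\leq\ell-\eta$, the elements $g(t_1)^{-1}g(t_2)$ and $g(t_2)^{-1}g(t_1+\ell)$ depend on the restrictions of $\kappa$ to complementary arcs of $\R/\ell\Z$. So the map that assigns this pair to $\kappa$ is a submersion into $\mathbf G\times\mathbf G$. By compactness we can enlarge $\mathcal P$ so that this holds along $\mathcal P$ for all such $(t_1,t_2)$.

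The elements of $\kappa+\mathcal P$ near $\kappa$ with $g(\ell)=1$ form a manifold $\mathcal Z$, and on it $g(t_1)^{-1}g(t_2)$ is a submersion into $\mathbf G$. The $j$-th curve has a double point at $(t_1,t_2)$ exactly when the $j$-th component of this element lies in $SO(d)$. This is a condition of codimension $d\geq3$, whereas $(t_1,t_2)$ has two parameters. So almost every element of $\mathcal Z$ closes in all $\Q^d_{\delta_j}$, and we take one of them as the new $\kappa$. The last assertion follows from the implicit function theorem along $\mathcal P$ and the openness of the set of embeddings.
\end{proof}

\subsection{The hypersurfaces}

Fix distinct positive numbers $\delta_1,\ldots,\delta_{2m}$. For small $\epsilon>0$, define $\delta_j'$ by
$$
\frac1{\delta_j'}=\frac1{\delta_j}+\epsilon^2 .
$$
By Lemma \ref{le:curves}, there is an analytic $\kappa\colon\R/\ell_1\Z\to\R^2$ that closes in every $\Q^3_{\delta_j}$. Since $n-2\geq3$, there is also an analytic $\bar\kappa\colon\R/\ell_2\Z\to\R^{n-3}$ that closes in every $\Q^{n-2}_{-\delta_j'}$ and converges smoothly, as $\epsilon\to0$, to one that closes in every $\Q^{n-2}_{-\delta_j}$. Let $\gamma_j\subset\R^4$ and $\bar\gamma_j\subset\Les^{n-1}$ be the corresponding curves, with frames $(T_j,N_{ji})$ and $(\bar T_j,\bar N_{ji})$. Set
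$$
M^n=\R/\ell_1\Z\times\R/\ell_2\Z\times\Sf^{n-2},
$$
and write the points of $\Sf^{n-2}$ as $(\xi,\bar\xi)\in\R^2\times\R^{n-3}$. Define $F_j\colon M^n\to\R^4\oplus\Les^{n-1}=\Les^{n+3}$ by
$$
F_j(u,v,\xi,\bar\xi)=\Big(\gamma_j(u)+\epsilon\sum_i\xi_iN_{ji}(u),\ \bar\gamma_j(v)+\epsilon\sum_i\bar\xi_i\bar N_{ji}(v)\Big).
$$
Then $\<F_j,F_j\>=1/\delta_j-1/\delta_j'+\epsilon^2=0$, so $F_j$ takes values in $\V^{n+2}$. By \eqref{frenet}, we have $\partial_uF_j=\rho\,T_j$ and $\partial_vF_j=\bar\rho\,\bar T_j$, where
$$
\rho=1-\epsilon\<\kappa(u),\xi\>\quad\mbox{and}\quad\bar\rho=1-\epsilon\<\bar\kappa(v),\bar\xi\>
$$
are positive for small $\epsilon$. Hence all the $F_j$ induce the same metric
$$
\rho^2du^2+\bar\rho^2dv^2+\epsilon^2(|d\xi|^2+|d\bar\xi|^2).
$$
They therefore define real analytic immersions $f_j\colon M^n\to\Sf^{n+1}$ that are conformal to each other.

These are embeddings for small $\epsilon$. Indeed, if two values of $F_j$ span the same ray, then so do their components in $\R^4$ and their components in $\Les^{n-1}$. By the tubular neighborhood theorem for the embedded curves $\gamma_j$ and $\bar\gamma_j$, the first ray determines $(u,\xi)$ and the second determines $(v,\bar\xi)$.

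The vector field
$$
\sigma_j=\frac{(\delta_j\gamma_j,\ \delta_j'\bar\gamma_j)}{\sqrt{\delta_j-\delta_j'}}
$$
has unit length and is orthogonal to $F_j$ and $F_{j*}TM$. By \eqref{sigma}, the principal curvatures of $f_j$ are given, up to a common affine transformation at each point, by
$$
0\ \ (\mbox{with multiplicity }n-2),\qquad\delta_j/\rho,\qquad\delta_j'/\bar\rho .
$$
No multiplicity exceeds $n-2$, so the Weyl tensor vanishes nowhere. Moreover, the quotient of the last two numbers, namely $(1+\epsilon^2\delta_j)\bar\rho/\rho$, is invariant under Moebius transformations, up to taking its inverse. Set $t_j=\log(1+\epsilon^2\delta_j)$ and $\mu_\pm=\max_M(\pm\log(\bar\rho/\rho))$. Then
$$
\max_M\big|\log\big((1+\epsilon^2\delta_j)\bar\rho/\rho\big)\big|=\max\{t_j+\mu_+,\,-t_j+\mu_-\}
$$
is a Moebius invariant of the image $f_j(M)$. The $2m$ numbers $t_j$ are distinct, and the right-hand side takes each value at most twice as a function of $t_j$. Hence $m$ of the images are pairwise inequivalent. Composing each of these embeddings with a stereographic projection from a point outside its image completes the proof of Theorem \ref{thm:examples}.\qed

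\end{document}
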